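\documentclass{article}
\usepackage{amsmath,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{\Large Pairing Heaps with Costless Meld: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elmasry's variation of the pairing heaps has amortized cost zero per meld, $O(1)$ per find-min and insert, $O(\log n)$ per delete-min, and $O(\log\log n)$ per decrease-key. We give a short, self-contained proof of these bounds. Each link gets a weight that anticipates how the link will be destroyed, so that no weight ever changes. One potential function and one counting argument then handle all the restructuring. We also make precise when the elements that are never deleted can be left out of $n$.
\end{abstract}

\section{Introduction}

A pairing heap \cite{fsst} keeps its elements in one heap-ordered multi-way tree. Two trees are {\it linked} by comparing their roots: the one with the larger key, the {\it loser}, becomes the leftmost child of the other, the {\it winner}. The standard implementation updates the heap as follows:

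\begin{itemize}
\item {\it insert} and {\it meld} each perform one link.
\item {\it decrease-key} detaches the subtree of the affected node and links it with the rest of the tree.
\item {\it delete-min} removes the root and combines its subtrees in two passes. The first pass links them in pairs, starting from the left. The second goes through the results from right to left, linking each with the tree accumulated so far.
\end{itemize}

Fredman et al.\ \cite{fsst} proved a logarithmic amortized bound for every operation. Iacono \cite{ia} lowered the cost of {\it insert} to $O(1)$ and that of {\it meld} to zero, and Sinnamon and Tarjan \cite{st1} simplified his proof. For {\it decrease-key}, Fredman \cite{f} proved a lower bound of $\Omega(\log\log n)$ and Pettie \cite{p} a sublogarithmic upper bound. Elmasry \cite{e0} reached $O(\log\log n)$ with a variation that sorts the decreased nodes in small groups, and gave a version with costless {\it meld} in \cite{e1}. See Table \ref{t1}. His later article \cite{e2} charges a doubly logarithmic term to either {\it meld} or {\it delete-min}. Hartmann et al.\ \cite{hkst} carried his method over to smooth and slim heaps. Longer analyses \cite{st2,tx} give the same or nearly the same bounds for several heaps that do no sorting.

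\begin{table}[tb]
\caption{Amortized bounds; {\it delete-min} costs $O(\log n)$ in every row}
\label{t1}
\begin{center}\small
\begin{tabular}{|l|c|c|c|}
\hline
 & {\it insert} & {\it decrease-key} & {\it meld} \\ \hline
Standard \cite{fsst} & $O(\log n)$ & $O(\log n)$ & $O(\log n)$ \\ \hline
Standard \cite{ia,st1}, and Section 4 & $O(1)$ & $O(\log n)$ & zero \\ \hline
Variation \cite{e0} & $O(1)$ & $O(\log\log n)$ & $O(\log\log n)$ \\ \hline
Variation \cite{e1}, and Section 3 & $O(1)$ & $O(\log\log n)$ & zero \\ \hline
\end{tabular}
\end{center}
\end{table}

In this paper we reprove the theorem of \cite{e1}. The proof given there uses a potential, debits, four kinds of credits, a case analysis of {\it delete-min}, and an argument about cuts taken from \cite{e0}. The closest simplification, \cite{st1}, covers only a logarithmic {\it decrease-key}, and needs a five-case charging scheme and two invariants. We analyze {\it delete-min} with one telescoping sum and one counting lemma, and each cut affects a single term of our potential. The asymptotic bounds of \cite{ia,st1} follow as a by-product.

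Several ingredients are borrowed. The two colors, the $\log n!$ term, and the use of three consecutive siblings are Iacono's \cite{ia}. Classifying links by their fate, and ignoring subtrees that will be cut off, are ideas of Sinnamon and Tarjan \cite{st1}. We apply them to the familiar tournament form of a heap (see \cite{hst}), in which Elmasry's cut is as simple as the standard one. Charging a link the logarithm of its winner's size is a rearrangement of the potential of \cite{e0,e1}, and is close to the potential of \cite{hkst}. The telescoping goes back to \cite{fsst}. What we add is the rule that selects the links to be charged, and the direct count that these weights allow.

Section 2 recalls the data structure, Section 3 proves the bounds, Section 4 discusses variations, and Section 5 lists open questions.

\section{The data structure}

The structure is that of \cite{e1}. A heap consists of a main tree, its size, a pointer to its minimum, and a list of decreased nodes. Each operation updates the size and the pointer in constant time. Melds are between nonempty heaps, since otherwise there is nothing to do.

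\begin{itemize}
\item {\it find-min.} Follow the minimum pointer.
\item {\it insert.} Make a one-node heap, and meld it into the given heap if that is nonempty.
\item {\it decrease-key.} Lower the key. List the node, unless it is the root or is already listed.
\item {\it meld.} Clean up the smaller heap, then link the two main trees. The list of the larger heap is kept.
\item {\it delete-min.} Clean up, remove the root, and perform the standard two passes.
\end{itemize}

The {\it clean-up} procedure empties the list in two stages:

\begin{enumerate}
\item[i.] {\it Cut} each listed node $x$. The subtree of the leftmost child of $x$, if there is one, takes the place of $x$. Then $x$, with its other subtrees, goes to a pool.
\item[ii.] Divide the pool into groups and sort each group by the keys of its roots. Link the trees of a group from the largest root to the smallest, so that each root becomes the leftmost child of the next smaller one. Link the result with the main tree.
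\end{enumerate}

Cuts preserve heap order with respect to the keys that the listed nodes had before they were listed. After the cuts all these nodes are roots, so {\it clean-up} restores heap order.

The groups are governed by a size parameter $\nu$, written $n$ in \cite{e1}. That paper gives two schedules, in its Sections 2 and 4 respectively.

\begin{itemize}
\item {\it Basic schedule.} The pool is divided arbitrarily into groups of $\Theta(\log\nu)$ trees, one of which may be smaller.
\item {\it Early schedule.} A {\it decrease-key} also calls {\it clean-up} if it leaves at least $\log\nu$ nodes in the list. Every pool forms a single group.
\end{itemize}

\section{Analysis}

We write $\log x$ for $\log_2\max\{x,1\}$. Inside $O(\cdot)$, the term of each operation is read as being at least $1$.

\begin{theorem}
\label{main}
Let $S=\langle o_1,o_2,\ldots\rangle$ be a finite sequence of operations that starts with no elements. Let $B$ index its find-min and insert operations, $C$ its decrease-key operations, and $D$ its delete-min operations. Let $N_i$ be the number of elements in the heap at operation $i$, and $n_i$ the number of these that are deleted during $S$.
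\begin{enumerate}
\item[(a)] The sequence $S$ can be executed in time
\[O\Bigl(|B|+\sum_{i\in C}\log\log n_i+\sum_{i\in D}\log n_i\Bigr),\]
namely by the early schedule with $\nu=n_i$.
\item[(b)] With $\nu$ equal to the current size of the heap, either schedule executes $S$ in time
\[O\Bigl(|B|+\sum_{i\in C}\log\log N_i+\sum_{i\in D}\log n_i\Bigr).\]
\end{enumerate}
\end{theorem}

Part (a) is the bound of Theorem 1 in \cite{e1}. Its execution needs the numbers $n_i$ in advance, though only to time the clean-ups. Part (b) needs no knowledge of the future, and gives the bounds in Table \ref{t1}. The distinction is necessary: Section 4 shows that the basic schedule does not meet the bound in (a). Both parts have the same proof, up to the cost of sorting.

A node is {\it white} if it is deleted during $S$, and {\it black} otherwise. From now on, $n$ is the number of white nodes in the heap under discussion.

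\subsection{Links and weights}

A tree with more than one node splits into a {\it loser side}, the subtree of the root's leftmost child, and a {\it winner side}, the rest. Splitting recursively gives a binary tree whose leaves are the nodes of the heap. We call its internal vertices {\it links}, and its highest vertex its {\it top}. These binary trees change in only three ways:

\begin{itemize}
\item {\it Linking} creates a link whose sides are the two given trees.
\item {\it Removing the root} destroys the path that starts at the top and follows winner sides down to a white leaf. The loser sides along this path, from the bottom up, are the subtrees of the root from right to left.
\item {\it A cut} destroys one link. One side of that link is detached, and the other takes the place of the link. If $x$ has a child, the link is the top of the subtree of $x$, and its winner side is detached. If not, it is the link whose loser side is the leaf $x$, and this leaf is detached.
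\end{itemize}

A link is {\it regular} if it will be destroyed by the removal of a root. Every other link is destroyed by a cut or survives to the end, when at most $|B|-|D|$ nodes remain. So at most $|C|+|B|-|D|$ links are irregular.

Each vertex gets a permanent {\it weight} when it is created, and the weight of a tree is that of its top. A white leaf has weight $1$ and a black leaf has weight $0$. Consider a new link whose loser and winner sides have weights $L$ and $W$.

\begin{quote}
If a cut will destroy the link, its weight is that of the side that will take its place ($L$ or $W$). Otherwise its weight is $L+W$.
\end{quote}

\noindent A tree is {\it positive} if its weight is positive.

\begin{lemma}
\label{weights}
(i) The weights $L$ and $W$ of the sides of a link never change, and a cut does not change the weight of the tree from which it detaches a piece.
(ii) The weight of a tree is at most its number of white nodes.
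(iii) For a regular link, $W$ is one plus the total weight of the loser sides of the lower links on the path destroyed with it. In particular, a regular link has positive weight.
\end{lemma}

{\it Proof.} By induction on time, a cut replaces a link by a tree of the same weight, which gives (i). Hence a link never weighs more than its two current sides together, which gives (ii). A destroyed path ends at a white leaf and each of its links has weight $L+W$, which gives (iii). \hfill $\Box$

\subsection{The potential function}

Creating a link either leaves the number of positive trees unchanged or lowers it by one. In the second case we call the link {\it charged}. The definition of the weights shows that a link is charged in each of these two situations:

\begin{enumerate}
\item[(C1)] Both of its sides are positive.
\item[(C2)] It will be destroyed by a cut that detaches a positive side.
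\end{enumerate}

For a heap, let $\alpha$ be $1$ if its main tree is positive and $0$ otherwise. The potential is
\[\Phi=\sum_{\text{charged links}}\log W\;+\;\sum_{\text{heaps}}\bigl(\alpha\log n-2\log n!\bigr),\]
summed over the links and heaps that currently exist. There are no white nodes before or after $S$, so $\Phi$ starts and ends at zero.

\subsection{The changes in potential}

Neither {\it find-min} nor the lowering of a key affects $\Phi$. We account for every {\it clean-up} separately from the operation that calls it.

\subsubsection{insert and meld}

A one-node heap has potential zero. Consider linking two heaps with $n'$ and $n''$ white nodes, and let $n=n'+n''$.

If $n',n''\ge 1$, the new link and the term $\alpha\log n$ add at most $2\log n$. The factorial terms fall by $2\log\binom{n}{n'}\ge 2\log n$.

If one heap has no white nodes, its tree has weight zero. The link is then charged exactly when the other tree is positive and the result is not. In that event the drop of $\alpha$ pays for $\log W\le\log n$, and otherwise $\Phi$ is unchanged.

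Thus {\it insert} and {\it meld} do not increase $\Phi$.

\subsubsection{clean-up}

A cut that detaches a tree of weight $w$ lowers $\Phi$ by at least $\log w$. This is trivial if $w\le 1$. Otherwise the tree is not a leaf, so it is the winner side of the destroyed link, and that link is charged by (C2). Later cuts leave the weight $w$ unchanged.

Each link inside a group has a different pool tree as its whole winner side. So the potential released by the cuts pays for all these links. Linking a group with the main tree adds at most $\log n$, and a change of $\alpha$ adds at most $\log n$.

Thus {\it clean-up} increases $\Phi$ by at most $2\log n$ per group.

\subsubsection{delete-min}

As in \cite{e1}, we reorder the links of the two passes into {\it steps} that go from right to left. Step $1$ takes the rightmost subtree if it is unpaired, and otherwise takes and links the rightmost pair. This starts the {\it accumulated tree}. Each later step takes the next pair, links it, and joins the result to the accumulated tree by an {\it assembly link}. A step is {\it good} if it creates a link that has two positive sides and is not won by the accumulated tree.

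Let the subtrees taken by step $j$ have total weight $M_j$, and let $t_j\le 2$ of them be positive. Put
\[P_1=1,\qquad P_{j+1}=P_j+M_j,\qquad \delta_j=\log P_{j+1}-\log P_j\ge 0 .\]
Every $P_j$ is at most $n$, so $\sum_j\delta_j\le\log n$. Let $\alpha_j\in\{0,1\}$ indicate that the accumulated tree is positive after $j-1$ steps, with $\alpha_1=0$. Let $\gamma_j\in\{0,1\}$ indicate that step $j$ is good.

The $t_j$ positive subtrees were loser sides of destroyed links. By Lemma \ref{weights}(iii) and (C1), these links had $W\ge P_j$ and were charged. Step $j$ turns $t_j+\alpha_j$ positive trees into $\alpha_{j+1}$, so it creates exactly $t_j+\alpha_j-\alpha_{j+1}$ charged links, each with $W\le P_{j+1}$. In a good step one of them has $1\le W\le M_j$, and $4P_jM_j\le P_{j+1}^2$ gives
\[\log W\le \log P_{j+1}+\delta_j-2 .\]
Therefore step $j$, together with the destroyed links that held its subtrees, changes $\Phi$ by at most
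\begin{align*}
&(t_j+\alpha_j-\alpha_{j+1})\log P_{j+1}+\delta_j-2\gamma_j-t_j\log P_j\\
&\qquad=(t_j+\alpha_j+1)\,\delta_j+\bigl(\alpha_j\log P_j-\alpha_{j+1}\log P_{j+1}\bigr)-2\gamma_j .
\end{align*}
Over all the steps, the first terms sum to at most $4\log n$, and the middle terms telescope to at most zero. The heap had $\alpha=1$ before its root was removed, so its own term rises by at most $2\log n$.

Thus {\it delete-min} increases $\Phi$ by at most $6\log n$ minus twice its number of good steps.

\subsection{The number of steps}

Let $G$ be the number of good steps during $S$. Let $Q$ be the sum of $\log n$ over all groups, with $n$ taken at the {\it clean-up} that forms the group. The changes in $\Phi$ add up to zero, so
\begin{equation}
\label{good}
G\le Q+3\sum_{i\in D}\log n_i .
\end{equation}
The remaining steps can be counted without a potential.

\begin{lemma}
\label{steps}
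The total number of steps is at most $4(|B|+|C|)+8G$.
\end{lemma}

{\it Proof.} Mark every step that is good, is the first of its {\it delete-min}, or creates an irregular link. At most $G+|D|+(|C|+|B|-|D|)=G+|B|+|C|$ steps are marked. Divide each maximal run of unmarked steps into blocks of four consecutive steps, with at most three steps left over. Each run follows a marked step, so at most $4(G+|B|+|C|)$ steps lie outside the blocks. It suffices to show that there are at most $G$ blocks.

All the links created in a block are regular, and hence have positive weight. So the last three assembly links $f_1,f_2,f_3$ of the block each have two positive sides. Their steps are not good, so the accumulated tree wins all three. This means that $f_1$ is the top of the winner side of $f_2$, and $f_2$ is the top of the winner side of $f_3$.

No cut destroys these three links, so they stay in this position until one root removal destroys them together. Their loser sides are then three consecutive subtrees of the removed root, and are still positive by Lemma \ref{weights}(i). The middle one is paired with one of the other two, and the step that takes this pair is good. Different blocks create different links, so they lead to different good steps. \hfill $\Box$

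\subsection{The time bounds}

We use a standard fact about merging. Here melds include those performed by {\it insert}.

\begin{lemma}
\label{small}
Let $s$ denote the size of the smaller heap in a meld. Then $\sum\sqrt{s}\le 2|B|$, where the sum is over all melds.
\end{lemma}

{\it Proof.} Consider the sum of the square roots of the sizes of all heaps. It rises only when a one-node heap is made, and then by one. A meld of sizes $s\le r$ lowers it by at least $\sqrt s/2$, because $\sqrt{r+s}-\sqrt r\le s/(2\sqrt r)\le\sqrt s/2$. \hfill $\Box$

\subsubsection{Work other than sorting}

This work is $O(1)$ per operation, per listed node, and per step. We have $|D|\le|B|$, and there are $O(|B|)$ melds by Lemma \ref{small}. By Lemma \ref{steps} and (\ref{good}), the work is therefore $O(|B|+|C|+Q+\sum_{i\in D}\log n_i)$.

In both parts of the theorem $\nu\ge n$. So every group has $\Omega(\log n)$ trees, apart from at most one group per {\it delete-min} or {\it meld}. The large groups contribute $O(|C|)$ to $Q$. The exceptional group of a {\it delete-min} contributes $\log n_i$, and that of a {\it meld} contributes at most $\log s=O(\sqrt s)$. By Lemma \ref{small}, all the work other than sorting is
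\[O\Bigl(|B|+|C|+\sum_{i\in D}\log n_i\Bigr).\]

\subsubsection{Sorting in the early schedule}

Sorting $k$ roots takes time $O(k+\sum_{j<k}\log j)$. For $j<k$, the {\it decrease-key} that listed the $j$-th node did not call {\it clean-up}, so $j<\log\nu$ at that time. Sorting thus costs $O(\log\log\nu)$ per {\it decrease-key}. This proves (a), and also (b) for the early schedule.

\subsubsection{Sorting in the basic schedule}

A {\it clean-up} of a heap of size $N\ge 2$ spends $O(\log\log N)$ on sorting per listed node. For a node listed by an operation $o_i$ with $N_i\ge N^{1/3}$, this is $O(\log\log N_i)$.

Suppose there are other listed nodes. Since the list was last empty, the heap has changed size only by absorbing smaller heaps, say of sizes $s_1,s_2,\ldots$. The other nodes were all in the heap when the last of them was listed. So there are fewer than $N^{1/3}$ of them, and they cost $O(\sqrt N)$ together. Moreover $\sum_j s_j\ge N-N^{1/3}$, whence
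\[\sum_j\sqrt{s_j}\;\ge\;\Bigl(\sum_j s_j\Bigr)^{1/2}=\Omega(\sqrt N).\]
A meld is counted in this way only at the next {\it clean-up} of the heap it produces. By Lemma \ref{small}, these costs total $O(|B|)$. This completes the proof of Theorem \ref{main}. \hfill $\Box$

\section{Variations}

\begin{itemize}

\item {\it Standard pairing heaps.} The standard {\it decrease-key} also destroys one link: the loser side is detached and the winner side takes its place. The detached tree is then a group of one, and raises $\Phi$ by at most $2\log n$. So (\ref{good}) and Lemma \ref{steps} hold with $Q\le\sum_{i\in C}\log n_i$. This gives the bound $O(|B|+\sum_{i\in C\cup D}\log n_i)$ of \cite{st1}, and hence Iacono's bounds \cite{ia}.

\item {\it The basic schedule does not meet bound (a).} Insert $N$ elements and decrease all of them except the root. Then insert $\lceil\sqrt N\rceil$ smaller elements and delete these. Every {\it decrease-key} has $n_i=0$, so the bound in (a) is $O(N)$. The first {\it delete-min}, however, sorts $N-1$ keys of arbitrary relative order in groups of $\Theta(\log N)$, whether $\nu$ counts all the nodes or only the white ones. This takes $\Omega(N\log\log N)$ comparisons in the worst case. For this schedule, the {\it decrease-key} term in Theorem 1 of \cite{e1} should therefore be read as in (b).

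\item {\it Weights that ignore future cuts.} The potential of \cite{e1} is the sum of $\log((L+W)/L)$ over the links with $L>0$, where $L$ and $W$ count all the white nodes of the two sides. The proof there asserts that a cut does not increase this sum, but black nodes can make it increase. Let $p$ be the leftmost child of the root, let $x$ be the only child of $p$, and let the leftmost child of $x$ be a black leaf. Let all other nodes be white, with $m$ of them in the subtree of $x$ and $m$ outside the subtree of $p$. Cutting $x$ replaces two terms of total $\log((2m+1)/m)$ by one term $\log(m+1)$. In our analysis, (C2) sets aside the potential for such a cut when the link is created.

\end{itemize}

\section{Conclusion}

With weights that anticipate the cuts, the bounds for Elmasry's heaps and Iacono's bounds for the standard pairing heaps follow from the same short argument. We leave two questions open:

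\begin{itemize}
\item Can the groups be chosen without knowledge of the future so that bound (a) holds?
\item Can these weights help to improve the {\it decrease-key} bound of the standard pairing heaps?
\end{itemize}

\end{document}
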